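\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\cv}{\mathsf{v}}
\newcommand{\ch}{\mathsf{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{(d)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the scaling limits for the peeling process on the UIPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Le Gall found the joint scaling limit of the perimeter and the volume in any peeling process of the uniform infinite planar triangulation, and deduced the scaling limit of the hulls of balls. We give a short proof of both theorems. Read backwards from a last passage time, the perimeter and the volume form a two-dimensional random walk whose step has an elementary generating function. The peeling by layers is a queue, and two deterministic observations about this queue bound the duration of each layer from both sides. The argument also covers the dual graph distance and the Eden model.
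\end{abstract}

\section{Introduction}

A peeling process uncovers a random planar map one face at a time, in such a way that the unexplored part remembers nothing of the past except the length of its boundary. The idea is due to Watabiki \cite{Wat95}. Angel \cite{Ang03} made it rigorous for the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm \cite{AS03}, and showed that the hull of radius $r$ has perimeter $r^2$ and volume $r^4$ up to logarithmic factors. Curien and Le Gall \cite{CLG} replaced these estimates by functional limit theorems. The purpose of this note is to give a simpler proof of their theorems.

As in the main statements of \cite{CLG}, triangulations are of type II: they may have multiple edges but have no loops. We write $T_\infty$ for the UIPT and call the tail of its root edge the origin. The relevant constants are
$$\cp=(2/3)^{2/3},\qquad \cv=\tfrac23\,\cp^2=(2/3)^{7/3},\qquad \ch=\frac1{3\cp}=12^{-1/3}.$$
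For a finite triangulation $\mathbf t$ with a simple boundary, the perimeter $|\partial\mathbf t|$ is the length of the boundary and the volume $|\mathbf t|$ is the number of vertices not on the boundary. A \emph{peeling process} is an increasing sequence $(\T_n)_{n\ge0}$ of such triangulations in $T_\infty$, starting from the root edge. To pass from $\T_n$ to $\T_{n+1}$, one selects an edge of $\partial\T_n$, using only what has been explored and possibly some independent randomness. One then adds the triangle on the outer side of that edge, and fills in the finite hole that this may create.

Let $S$ be the L\'evy process without positive jumps such that $\E[e^{\lambda S_t}]=e^{t\psi(\lambda)}$ for $\lambda\ge0$, where $\psi(\lambda)=\lambda^{3/2}$. Let $S^+$ be this process started from $0$ and conditioned to stay positive. Attach to the jump times $s$ of $S^+$ independent marks $\xi_s$ with density $(2\pi x^5)^{-1/2}e^{-1/(2x)}$ on $(0,\infty)$, and put
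$$Z_t=\sum_{s\le t}\xi_s\,(\Delta S^+_s)^2 .$$
We call $Z$ the \emph{volume process} of $S^+$, and we use the same name when $S^+$ is replaced by another process.

\begin{theorem}[General peelings, {\cite[Theorem 1]{CLG}}]\label{thm:peel}
Every peeling process of the UIPT satisfies, for the Skorokhod topology,
$$\left(\frac{|\partial\T_{[nt]}|}{\cp\, n^{2/3}},\frac{|\T_{[nt]}|}{\cv\, n^{4/3}}\right)_{t\ge0}\cvd (S^+_t,Z_t)_{t\ge0}.$$
\end{theorem}

In \cite{CLG} the perimeter is handled by the invariance principle of Caravenna and Chaumont \cite{CC08} for conditioned random walks. The volume is added afterwards, by finding the limit law of a large hole and treating small and large holes separately. We deal with both coordinates at once, and the only invariance principle we need is the one for sums of i.i.d.\ vectors. The conditioning is removed by reversing time at a last passage time, a classical device for which we refer to Tanaka \cite{Tan89}. The limit of the resulting walk is then read off from the single formula \eqref{eq:joint}.

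\paragraph{Hulls.} For $r\ge1$, let $B_r$ be the union of the faces of $T_\infty$ having a vertex at distance less than $r$ from the origin. Its hull $B_r^\bullet$ is $B_r$ with its finite holes filled in, and $B^\bullet_0$ is the root edge.

The continuous-state branching process $\mathcal X$ with mechanism $\psi$ is the Markov process with $\E_x[e^{-\lambda\mathcal X_t}]=\exp(-x(\lambda^{-1/2}+t/2)^{-2})$. Let $\mathcal L$ be this process started from infinity and seen backwards from its extinction time. Precisely, $\mathcal L$ is c\`adl\`ag, starts from $0$, tends to $\infty$, and for each $x>0$ its time reversal from its last passage time at $x$ is distributed as $\mathcal X$ started from $x$ and run until extinction \cite[Section 2.1]{CLGHull}. These properties determine the law of $\mathcal L$. Let $\mathcal M$ be the volume process of $\mathcal L$.

\begin{theorem}[The hull process, {\cite[Theorem 2]{CLG}}]\label{thm:hull}
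For the Skorokhod topology,
$$\Big(n^{-2}|\partial B^\bullet_{[nt]}|,\ n^{-4}|B^\bullet_{[nt]}|\Big)_{t\ge0}\cvd\big(\cp\,\mathcal L_{t/\ch},\ \cv\,\mathcal M_{t/\ch}\big)_{t\ge0}.$$
\end{theorem}

Like Curien and Le Gall, we apply Theorem \ref{thm:peel} to Angel's peeling by layers. The difficulty is to show that a layer of perimeter $p$ takes about $3p$ steps, and that few layers are completed while the perimeter is small. In \cite{CLG} the first point rests on an occupation time estimate for a three-dimensional Markov chain, proved by two couplings. The second rests on an interpolated height process and on a bound for the mean inverse perimeter, which comes from a local limit theorem. Here both points follow from a deterministic statement about a queue (Lemma \ref{lem:queue}). Its two halves are one-sided in such a way that large peeling steps can only help, so we may truncate the steps and use a law of large numbers for bounded variables. The concluding arguments, by Riemann sums and by the Lamperti transformation, are those of \cite[Sections 4.3 and 4.4]{CLG}, and we include them in full.

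The comparison between the duration of a layer and its perimeter goes back to \cite{Ang03}; see also \cite{Cur16} for hyperbolic triangulations. The method of \cite{CLG} is developed further in \cite{Bud16,BC17,Cur23}. A different proof of Theorem \ref{thm:hull}, for type I triangulations, was given by M\'enard \cite{Men18}. It builds on Krikun's skeleton decomposition and his results on hull perimeters \cite{Kri04}, and on the explicit iteration of a family of generating functions. It does not address general peelings. Our way of encoding the volume by an algebraic parameter is close to M\'enard's, but no iteration is needed here.

\paragraph{Distances on the dual map.} Let $B_r^{\bullet,*}$ be the hull of the set of faces within dual graph distance $r$ of the root face, which is the face to the right of the root edge. Now give the dual edges independent exponential lengths of mean $1$, and let $\mathsf F_r^\bullet$ be the hull of the set of faces within distance $r$ of the root face for these lengths.

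\begin{theorem}[Other distances, {\cite[Theorems 3 and 4]{CLG}}]\label{thm:other}
Theorem \ref{thm:hull} remains true if the pair $(B^\bullet,\ch)$ is replaced by $(B^{\bullet,*},4\ch)$ or by $(\mathsf F^\bullet,3\ch)$.
\end{theorem}

Section \ref{sec:prel} lists the classical facts that we use. The three theorems are proved in Sections \ref{sec:general}, \ref{sec:dist} and \ref{sec:other} respectively. No result of \cite{CLG} is assumed. We do not discuss the extensions to other lattices outlined in \cite[Section 6]{CLG}.

\section{Preliminaries}\label{sec:prel}

\subsection{Two generating functions}

The Boltzmann law on triangulations of the $p$-gon, rooted on the boundary, gives to $\mathbf t$ a probability proportional to $(2/27)^{|\mathbf t|}$. For $p=2$, a single edge counts as a triangulation. By \cite[Proposition 2.4]{AS03}, the series that counts triangulations of the $(k+1)$-gon by volume, evaluated at $\vartheta(1-2\vartheta)^2$ with $0\le\vartheta\le1/6$, equals $(1+(1-6\vartheta)k)(1-2\vartheta)^{-2k}$ times a constant depending on $k$. Take $\vartheta=(1-u)/6$. Then $\vartheta(1-2\vartheta)^2=\frac2{27}z(u)$, where
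$$z(u)=(1-u)(1+u/2)^2=1-\tfrac34u^2-\tfrac14u^3 .$$
So a Boltzmann triangulation $\mathbf t$ of the $(k+1)$-gon satisfies $\E[z(u)^{|\mathbf t|}]=(1+ku)(1+u/2)^{-2k}$, whence
\begin{equation}\label{eq:boltz}
\E\big[z(u)^{k+|\mathbf t|}\big]=(1+ku)(1-u)^k,\qquad 0\le u\le1 .
\end{equation}

Next put $q_k=4^{-k}\frac{(2k-2)!}{(k-1)!\,(k+1)!}$ for $k\ge1$. The binomial series gives
\begin{equation}\label{eq:g}
g(s):=\frac2{3s}+2\sum_{k\ge1}q_ks^k=1+\frac2{3s}(1-s)^{3/2},\qquad 0<s\le1 .
\end{equation}
From $g(1)=1$ and $g'(1)=0$ we get $\frac23+2\sum q_k=1$ and $\sum kq_k=\frac13$.

\subsection{Stable processes and the Skorokhod topology}

We refer to \cite[Chapter VII]{Ber96} for the basic properties of $S$ and $S^+$. For $x>0$, the time $\gamma_x=\inf\{t:S_t\ge x\}$ is a.s.\ finite and equal to $\inf\{t:S_t>x\}$, and $S$ is continuous at $\gamma_x$. The process $S^+$ has no fixed discontinuity, tends to $\infty$, and is bounded away from $0$ on compact subsets of $(0,\infty)$. Put $\Lambda_x=\sup\{t:S^+_t\le x\}$. We use four standard theorems.

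\begin{itemize}
\item[(F1)] \emph{Skorokhod's theorem} \cite[Theorem 16.14]{Kal02}. If $W^n$ are random walks in $\mathbb R^d$ and $W^n_n$ converges in law to the value at time $1$ of a L\'evy process, then $(W^n_{[nt]})_{t\ge0}$ converges in law to this process.

\item[(F2)] \emph{Time reversal} \cite[Theorem VII.18]{Ber96}. The processes $(x-S_{(\gamma_x-t)-})_{0\le t\le\gamma_x}$ and $(S^+_t)_{0\le t\le\Lambda_x}$ have the same law, where $S_{0-}=0$.

\item[(F3)] \emph{Lamperti's transformation} (see \cite{CLU09}). The process $(x-S_t)_{0\le t\le\gamma_x}$, time-changed by the inverse of $t\mapsto\int_0^t\dd u/(x-S_u)$, is distributed as $\mathcal X$ started from $x$ and run until extinction.

\item[(F4)] \emph{Composition} \cite[Theorem 3.1]{Whi80}. Suppose that $f_n\to f$ for the Skorokhod topology, and that nondecreasing c\`adl\`ag functions $\phi_n\ge0$ converge locally uniformly to a homeomorphism $\phi$ of $[0,\infty)$. Then $f_n\circ\phi_n\to f\circ\phi$ for the Skorokhod topology.
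\end{itemize}

\section{Perimeter and volume in a general peeling process}\label{sec:general}

\subsection{Peeling steps}\label{sec:steps}

Fix a peeling process and write $P_n=|\partial\T_n|$ and $V_n=|\T_n|$, so that $P_0=2$ and $V_0=0$. Suppose that $P_n=p$, and list the vertices of $\partial\T_n$ in clockwise order as $(v_1,\dots,v_p)$, the selected edge going from $v_p$ to $v_1$. The next step has one of the following types, where $1\le k\le p-2$.
\begin{itemize}
\item Type $\mathsf C$. The third vertex $v$ of the revealed triangle is new, and the boundary becomes $(v_1,\dots,v_p,v)$.
\item Type $\mathsf R_k$. The third vertex is $v_{k+1}$, and the boundary becomes $(v_{k+1},\dots,v_p)$.
\item Type $\mathsf L_k$. The third vertex is $v_{p-k}$, and the boundary becomes $(v_1,\dots,v_{p-k})$.
\end{itemize}
In the last two cases a hole of perimeter $k+1$ is filled in by a triangulation $\mathbf t$. We record a \emph{step} $w$ as its type together with the number $|\mathbf t|$, when there is a hole. The perimeter and the volume change by
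$$(X(w),Y(w))=(1,0)\ \text{ for type }\mathsf C,\qquad (X(w),Y(w))=(-k,\,k+|\mathbf t|)\ \text{ for types }\mathsf R_k,\mathsf L_k.$$

Let $\nu$ be the probability measure on steps under which $\mathsf C$ has mass $\frac23$, each of $\mathsf R_k$ and $\mathsf L_k$ has mass $q_k$ for every $k\ge1$, and $\mathbf t$ is Boltzmann distributed given the type. Thus $\nu(s^{-X})=g(s)$ and $\nu(X)=0$. Write $\omega_1,\omega_2,\dots$ for the successive steps of the peeling process. Their law was computed by Angel \cite[Sections 2 and 3]{Ang03}: however the edges are selected,
\begin{equation}\label{eq:step}
\P(\omega_{n+1}=w\mid\omega_1,\dots,\omega_n)=\nu(w)\,\frac{h(P_n+X(w))}{h(P_n)},
\end{equation}
where $h(p)=\prod_{j=1}^{p-2}(1+\frac1{2j})$ for $p\ge2$ and $h(p)=0$ for $p\le1$.

\subsection{A two-dimensional random walk}

Let $\tilde\omega_1,\tilde\omega_2,\dots$ be independent with law $\nu$, and put $(W_n,U_n)=\sum_{i=1}^n(X(\tilde\omega_i),Y(\tilde\omega_i))$. Let $Z^\circ$ be the volume process of $S$.

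\begin{proposition}\label{prop:walk}
For the Skorokhod topology,
$$\mathbf W^n:=\left(\frac{W_{[nt]}}{\cp\,n^{2/3}},\frac{U_{[nt]}}{\cv\,n^{4/3}}\right)_{t\ge0}\cvd(S_t,Z^\circ_t)_{t\ge0}.$$
\end{proposition}

\begin{proof}
Let $s,u\in(0,1)$ and $y=s(1-u)$. By \eqref{eq:boltz}, the mean of $z(u)^Y$ under $\nu$ given $X=-k$ is $(1+ku)(1-u)^k$. This is also true for $k=-1$, when both sides equal $1$. Hence, by \eqref{eq:g},
\begin{equation}\label{eq:joint}
\nu\big(s^{-X}z(u)^Y\big)=g(y)+uy\,g'(y)=1+\frac2{3s}(1-y)^{3/2}-u\,(1-y)^{1/2}.
\end{equation}
Fix $\lambda,\mu>0$ and put $b=\sqrt{2\mu}$ and $N=\cp\,n^{2/3}$, so that $N^{3/2}=\frac23n$ and $\cv\,n^{4/3}=\frac23N^2$. Choose $s=e^{-\lambda/N}$, and $u$ such that $z(u)=e^{-3\mu/(2N^2)}$. Then $u\sim b/N$ and $1-y\sim(\lambda+b)/N$. Raising \eqref{eq:joint} to the power $n$ gives
$$\log\E\Big[\exp\Big(\frac{\lambda W_n}{\cp\,n^{2/3}}-\frac{\mu U_n}{\cv\,n^{4/3}}\Big)\Big]\longrightarrow(\lambda+b)^{3/2}-\tfrac32\,b\,(\lambda+b)^{1/2}=\psi(\lambda+b)-b\,\psi'(\lambda+b).$$

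On the other hand, $x$ times the density of a mark $\xi$ is the stable density with Laplace transform $e^{-\sqrt{2\mu}}$. Integrating in $\mu$, we get $\E[e^{-\mu x^2\xi}]=(1+bx)e^{-bx}$ for $x>0$. Let $\Pi$ be the L\'evy measure of $-S$, so that $\psi(\lambda)=\int(e^{-\lambda x}-1+\lambda x)\,\Pi(\dd x)$. The pair $(S,Z^\circ)$ is a L\'evy process, and the exponential formula for its marked jumps gives
$$\log\E\big[e^{\lambda S_1-\mu Z^\circ_1}\big]=\int\big((1+bx)e^{-(\lambda+b)x}-1+\lambda x\big)\,\Pi(\dd x)=\psi(\lambda+b)-b\,\psi'(\lambda+b).$$

It follows that $\mathbf W^n_1$ converges in law to $(S_1,Z_1^\circ)$. Indeed, once weighted by $e^{x_1-x_2}$, the laws have Laplace transforms that converge near the origin, so the weighted laws converge weakly. The laws themselves therefore converge vaguely, and their limit is a probability measure. We conclude by (F1).
\end{proof}

\subsection{Reversing time}

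It is convenient to add a fictitious step $\omega_0$ of type $\mathsf C$ and to put $P_{-1}=1$. For $p\ge1$, let $\rho_p=\sup\{n\ge-1:P_n=p\}$. For $k\ge1$, let $\theta_k=\min\{n:W_n=k\}$. This time is a.s.\ finite, since $W$ is centered and its upward jumps have size $1$.

\begin{lemma}\label{lem:rev}
Almost surely $P_n\to\infty$. For every $p\ge2$, the words $(\omega_{\rho_p},\dots,\omega_1,\omega_0)$ and $(\tilde\omega_1,\dots,\tilde\omega_{\theta_{p-1}})$ have the same law.
\end{lemma}

\begin{proof}
Consider the words $\mathbf w=(w_0,\dots,w_n)$, of any length, such that the sums $X(w_0)+\dots+X(w_i)$, $0\le i\le n$, are all positive and the last one equals $p-1$. Give $\mathbf w$ the weight $\nu(\mathbf w)=\nu(w_0)\cdots\nu(w_n)$. Read backwards, these words are exactly the possible values of $(\tilde\omega_1,\dots,\tilde\omega_{\theta_{p-1}})$, so their weights add up to $1$. Read forwards, they are the possible values of $(\omega_0,\dots,\omega_n)$ when $P_n=p$, and \eqref{eq:step} gives
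$$\P\big((\omega_0,\dots,\omega_n)=\mathbf w\big)=\tfrac32\,h(p)\,\nu(\mathbf w).$$
Summing over $\mathbf w$, the mean number of visits of $P$ to $p$ is $\frac32h(p)<\infty$. Hence $P_n\to\infty$. As its upward jumps have size $1$, the chain $P$ visits each $p\ge2$, and does so for a last time. By the Markov property, $\P((\omega_0,\dots,\omega_{\rho_p})=\mathbf w)=c_p\,\nu(\mathbf w)$, where $c_p$ depends only on $p$. Summing over $\mathbf w$ again gives $c_p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peel}]
For a c\`adl\`ag path $f$ started from $0$ and a time $a>0$, put $\mathcal R(f,a)(t)=f(a)-f((a-t)-)$ for $t\ge0$, with $f=0$ at negative times. The map $\mathcal R$ is continuous at $(f,a)$ whenever $f$ is continuous at $a$. Indeed, if $(f_n,a_n)\to(f,a)$, there are then increasing homeomorphisms $\kappa_n:[0,a]\to[0,a_n]$ such that $\kappa_n\to\mathrm{id}$ and $f_n\circ\kappa_n\to f$ uniformly on $[0,a]$, and the time changes $t\mapsto a_n-\kappa_n(a-t)$ serve for the reversed paths.

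Fix $x>0$ and let $p=1+\lceil x\,\cp\,n^{2/3}\rceil$. Then $a_n=\theta_{p-1}/n$ is the first time at which the first coordinate of $\mathbf W^n$ is at least $x$. By Lemma \ref{lem:rev}, $(\rho_p+1)/n$ has the law of $a_n$, and
$$\left(\frac{P_{[nt]\wedge\rho_p}-1}{\cp\,n^{2/3}},\frac{V_{[nt]\wedge\rho_p}}{\cv\,n^{4/3}}\right)_{t\ge0}\overset{(d)}{=}\mathcal R(\mathbf W^n,a_n).$$
By Proposition \ref{prop:walk}, and since $\gamma_x=\inf\{t:S_t>x\}$, the pair $(\mathbf W^n,a_n)$ converges in law to $((S,Z^\circ),\gamma_x)$. Neither $S$ nor $Z^\circ$ jumps at $\gamma_x$. So the process in the last display converges in law to $\mathcal R((S,Z^\circ),\gamma_x)$. The map $\mathcal R$ preserves the jumps and their marks, so by (F2) this limit is distributed as $(S^+,Z)$ stopped at $\Lambda_x$.

Finally, for each $t$, both $\limsup_n\P(\rho_p\le nt)$ and $\P(\Lambda_x\le t)$ are at most $\P(\gamma_x\le t)$, which tends to $0$ as $x\to\infty$. The stopping can therefore be removed.
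\end{proof}

\section{Distances and hulls}\label{sec:dist}

\subsection{Peeling by layers as a queue}\label{sec:queue}

Regard the list $(v_1,\dots,v_p)$ of Section \ref{sec:steps} as a queue with head $v_1$. Start with the two ends of the root edge, the origin being the head, and always peel the edge from the last vertex of the queue to the head. A step $\mathsf C$ appends a vertex at the back, a step $\mathsf R_k$ deletes $k$ vertices from the front, and a step $\mathsf L_k$ deletes $k$ vertices from the back. This is the peeling by layers.

Let $d(v)$ be the graph distance in $T_\infty$ from the origin to $v$, and let $H_n$ be the distance of the head at time $n$. At all times,
\begin{equation}\label{eq:sorted}
d(v_1)\le d(v_2)\le\dots\le d(v_p)\le d(v_1)+1 .
\end{equation}
Indeed, this holds at time $0$ and is preserved by deletions. If it holds at time $n$, then every vertex outside $\T_n$ is at distance at least $H_n+1$, because a path from the origin to this vertex meets $\partial\T_n$. A vertex appended at step $n+1$ is adjacent to the head, so \emph{its distance is exactly $H_n+1$}, and \eqref{eq:sorted} persists.

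In particular $H_{n+1}-H_n\in\{0,1\}$. Each revealed triangle contains the current head and balls are finite, so $H_n\to\infty$. Put $\sigma_r=\min\{n:H_n=r\}$ and let $r\ge1$. The triangles revealed in the first $\sigma_r$ steps belong to $B_r$. Conversely, a face outside $\T_{\sigma_r}$ has all its vertices at distance at least $r$, so $B_r\subset\T_{\sigma_r}$. Since $\T_{\sigma_r}$ is the union of the revealed triangles with its finite holes filled in,
\begin{equation}\label{eq:hull}
\T_{\sigma_r}=B_r^\bullet .
\end{equation}
This also holds for $r=0$. To prove Theorem \ref{thm:hull} we thus need the scaling limit of $H$.

\begin{proposition}\label{prop:height}
Put $I_t=\int_0^t\dd u/S^+_u$. Jointly with the convergence of Theorem \ref{thm:peel}, and for the topology of locally uniform convergence,
$$\big(n^{-1/3}H_{[nt]}\big)_{t\ge0}\cvd(\ch\,I_t)_{t\ge0}.$$
\end{proposition}

By (F2) and (F3), $I_{\Lambda_x}$ is distributed as the extinction time of $\mathcal X$ started from $x$, so that $\P(I_{\Lambda_x}\le t)=e^{-4x/t^2}$. Hence $I$ is a.s.\ finite and unbounded, and is a homeomorphism of $[0,\infty)$.

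\subsection{The duration of a layer}

We split the change of perimeter as $X=\beta-\alpha$, where $\alpha$ is the loss at the front of the queue and $\beta$ is the gain at the back:
$$(\alpha,\beta)=(0,1)\ \text{ for }\mathsf C,\qquad(\alpha,\beta)=(k,0)\ \text{ for }\mathsf R_k,\qquad(\alpha,\beta)=(0,-k)\ \text{ for }\mathsf L_k .$$
Then $\nu(\alpha)=\nu(\beta)=\frac13$. Write $\alpha_l=\alpha(\omega_l)$ and $\beta_l=\beta(\omega_l)$.

\begin{lemma}\label{lem:queue}
{\rm(i)} If $i\le j$ and $H_i=H_j$, then $\alpha_{i+1}+\dots+\alpha_j\le P_i$.

\noindent{\rm(ii)} For every $r\ge1$, there is an $i\in[\sigma_r,\sigma_{r+1})$ such that $P_{\sigma_{r+1}}=\beta_{i+1}+\dots+\beta_{\sigma_{r+1}}$.
\end{lemma}

\begin{proof}
(i) A vertex deleted from the front at one of the steps $i+1,\dots,j$ stood ahead of the new head, so its distance is $H_i$ by \eqref{eq:sorted}. The vertices appended during these steps have distance $H_i+1$. So the vertices deleted from the front were all in the queue at time $i$.

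(ii) The head $v$ at time $\sigma_{r+1}$ has distance $r+1\ge2$, so it was appended at some step $i+1$ with $H_i=r$. Consider the part of the queue from $v$ to the back. Its length is $1=\beta_{i+1}$ at time $i+1$, and changes by $\beta_l$ at step $l$ as long as $v$ stays in the queue. At time $\sigma_{r+1}$ this part is the whole queue.
\end{proof}

\begin{lemma}\label{lem:duration}
Let $0<\ve<\frac13$. Almost surely there is an $i_0$ such that
\begin{align}
(\tfrac13-\ve)(j-i)&\le P_i+\ve\,j^{2/3}&&\text{whenever $i_0\le i\le j$ and $H_i=H_j$,}\label{eq:upper}\\
(\tfrac13+\ve)(\sigma_{r+1}-\sigma_r)&\ge P_{\sigma_{r+1}}-\ve\,\sigma_{r+1}^{2/3}&&\text{whenever $\sigma_r\ge i_0$.}\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Since $P_n\to\infty$ and $h(p+1)/h(p)\to1$, the conditional laws \eqref{eq:step} a.s.\ converge to $\nu$ pointwise, hence in total variation. Let $f$ be a bounded function of a step. Then $f_l:=\E[f(\omega_l)\mid\omega_1,\dots,\omega_{l-1}]$ tends to $\nu(f)$ a.s. The martingale $\sum_{l=1}^n(f(\omega_l)-f_l)$ has bounded increments, so it is a.s.\ $o(n^{2/3})$ by Azuma's inequality and the Borel--Cantelli lemma. Hence a.s., for all large $i$ and all $j\ge i$,
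$$\Big|\sum_{l=i+1}^jf(\omega_l)-(j-i)\,\nu(f)\Big|\le\frac\ve2\,(j-i)+\ve\,j^{2/3}.$$
Apply this to $f=\alpha\wedge K$ and to $f=\beta\vee(-K)$, with $K$ so large that both means are within $\ve/2$ of $\frac13$. As $\alpha\wedge K\le\alpha$, Lemma \ref{lem:queue}(i) gives \eqref{eq:upper}. As $\beta\le\beta\vee(-K)$, Lemma \ref{lem:queue}(ii) gives \eqref{eq:lower}.
\end{proof}

\subsection{The scaling limit of heights}\label{sec:heights}

The next lemma takes care of the first layers.

\begin{lemma}\label{lem:tight}
The sequence $(n^{-1/3}H_n)_{n\ge1}$ is tight.
\end{lemma}

\begin{proof}
Let $J_l=\min_{m\ge l}P_m$, so that $J_l=k$ exactly when $\rho_{k-1}<l\le\rho_k$. Since $\beta\le1$, Lemma \ref{lem:queue}(ii) gives $J_l\le P_{\sigma_{r+1}}\le\sigma_{r+1}-\sigma_r$ for $r\ge1$ and $l\le\sigma_{r+1}$. So the sum of $1/J_l$ over $\sigma_r<l\le\sigma_{r+1}$ is at least $1$, and for $p\ge2$,
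\begin{equation}\label{eq:Sigma}
H_{\rho_p}-1\le\sum_{l=0}^{\rho_p}\frac1{J_l}=\sum_{k=2}^p\frac{\rho_k-\rho_{k-1}}k=:\Sigma_p .
\end{equation}
By Lemma \ref{lem:rev}, each $\rho_k-\rho_{k-1}$ has the law of $\theta_1$. For $0<\lambda\le1$, choose $s\in(0,1)$ with $g(s)=e^\lambda$. The martingale $s^{-W_n}e^{-\lambda n}$ is bounded up to time $\theta_1$, so $\E[e^{-\lambda\theta_1}]=s$. By \eqref{eq:g}, $\frac23(1-s)^{3/2}\le e^\lambda-1\le2\lambda$, and thus $\E[1-e^{-\lambda\theta_1}]\le3\lambda^{2/3}$. Since $x\mapsto1-e^{-x}$ is subadditive,
$$\E\big[1-e^{-\lambda\Sigma_p/\sqrt p}\big]\le3\sum_{k=2}^p\Big(\frac\lambda{k\sqrt p}\Big)^{2/3}\le9\lambda^{2/3}.$$
Hence $\Sigma_p/\sqrt p$ is tight, and so is $H_{\rho_p}/\sqrt p$. Now take $p=[An^{2/3}]$. By Theorem \ref{thm:peel}, the event $\{P_n\le p\}$ has probability close to $1$, uniformly in $n$, when $A$ is large. On this event $n\le\rho_p$, so $H_n\le H_{\rho_p}$.
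\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Fix $0<s<t$. Put $D_n=H_{[nt]}-H_{[ns]}$, and let $m_n$ and $M_n$ be the minimum and the maximum of $n^{-2/3}P_l$ over $[ns]\le l\le[nt]$. The sequences $M_n$ and $1/m_n$ are tight by Theorem \ref{thm:peel}.

The set $\{[ns],\dots,[nt]\}$ splits into $D_n+1$ intervals on which $H$ is constant. Almost surely for large $n$, by \eqref{eq:upper}, each of them has at most $1+n^{2/3}(M_n+\ve t^{2/3})/(\frac13-\ve)$ elements. By \eqref{eq:lower}, each of them other than the first and the last has at least $n^{2/3}(m_n-\ve t^{2/3})/(\frac13+\ve)$ elements. Since $\ve$ is arbitrary,
\begin{equation}\label{eq:sandwich}
\frac{t-s}{3M_n}-o(1)\le n^{-1/3}D_n\le\frac{t-s}{3m_n}+o(1),
\end{equation}
where $o(1)$ tends to $0$ in probability. The integral
$$I^n(s,t)=\frac13\int_s^t\frac{\dd u}{n^{-2/3}P_{[nu]}}$$
lies between the same bounds. Apply this to each interval of a subdivision of $[s,t]$ and add up. We find that $|n^{-1/3}D_n-I^n(s,t)|$ is at most $o(1)$ plus the gap between the upper and lower Riemann sums of $I^n(s,t)$. By Theorem \ref{thm:peel}, this gap converges in law to the corresponding gap for the function $1/(3\cp S^+)=\ch/S^+$. That function is c\`adl\`ag on $[s,t]$, hence Riemann integrable, so the limiting gap tends to $0$ with the mesh. Therefore $n^{-1/3}D_n-I^n(s,t)\to0$ in probability.

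Now $I^n(s,t)$ converges in law to $\ch(I_t-I_s)$, jointly with the convergence of Theorem \ref{thm:peel} and jointly for finitely many values of $t$. As $s\to0$ we have $I_s\to0$, and by Lemma \ref{lem:tight}, $n^{-1/3}H_{[ns]}\to0$ in probability uniformly in $n$. This proves the joint convergence for the finite-dimensional marginals of $H$. Locally uniform convergence follows, because $H$ is nondecreasing and $I$ is continuous.
\end{proof}

\subsection{From heights to hulls}\label{sec:timechange}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Let $\eta$ be the inverse of the homeomorphism $I$. Apply Proposition \ref{prop:height} with $n^3$ in place of $n$ and pass to inverse functions. This shows that $(n^{-3}\sigma_{[nt]})_{t\ge0}$ converges in law to $(\eta_{t/\ch})_{t\ge0}$, locally uniformly and jointly with the rescaled perimeter and volume. By \eqref{eq:hull} and (F4),
$$\Big(n^{-2}|\partial B^\bullet_{[nt]}|,\,n^{-4}|B^\bullet_{[nt]}|\Big)_{t\ge0}=\Big(n^{-2}P_{\sigma_{[nt]}},\,n^{-4}V_{\sigma_{[nt]}}\Big)_{t\ge0}\cvd\Big(\cp\,S^+_{\eta_{t/\ch}},\,\cv\,Z_{\eta_{t/\ch}}\Big)_{t\ge0}.$$
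It remains to identify the limit. The time change in (F3) commutes with time reversal. So by (F2) and (F3), the process $S^+\circ\eta$, reversed from its last passage time at $x$, is distributed as $\mathcal X$ started from $x$ and run until extinction. As this holds for all $x>0$, the process $S^+\circ\eta$ has the law of $\mathcal L$. Since $\eta$ is a homeomorphism that depends on $S^+$ alone, $Z\circ\eta$ is the volume process of $S^+\circ\eta$. Hence $(S^+\circ\eta,Z\circ\eta)$ has the law of $(\mathcal L,\mathcal M)$.
\end{proof}

\section{Application to distances on the dual map}\label{sec:other}

We now prove the two parts of Theorem \ref{thm:other}.

\subsection{The graph distance on the dual}

Reveal the root face at the first step. From then on, keep the \emph{edges} of the boundary in a queue, in clockwise order, and always peel the head. A step $\mathsf C$ deletes the head and appends two edges. A step $\mathsf R_k$ deletes the first $k+1$ edges and appends one. A step $\mathsf L_k$ deletes the head and the last $k$ edges, and appends one. So the loss at the front is $\alpha+1$ and the gain at the back is $\beta+1$. Both have mean $\frac43$ under $\nu$.

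Label each boundary edge by the dual distance from the root face to the face on its inner side, and for $n\ge1$ let $H_n$ now be the label of the head. The labels satisfy \eqref{eq:sorted}, by the same induction as before: all faces outside $\T_n$ are at dual distance at least $H_n+1$, with equality for the triangle revealed at step $n+1$, so the appended edges get the label $H_n+1$. It also follows that $\T_{\sigma_r}=B_r^{\bullet,*}$, where $\sigma_r=\min\{n\ge1:H_n=r\}$.

Lemma \ref{lem:queue}(i) holds with $\alpha+1$ in place of $\alpha$, with the same proof. For (ii), let $i\in(\sigma_r,\sigma_{r+1}]$ be the step at which the head at time $\sigma_{r+1}$ was appended. At time $i$ it was one of the last two edges of the queue, so
$$P_{\sigma_{r+1}}\le2+\sum_{l=i+1}^{\sigma_{r+1}}(\beta_l+1)\le2(\sigma_{r+1}-\sigma_r).$$
Lemma \ref{lem:duration} and \eqref{eq:sandwich} therefore hold with $\frac43$ in place of $\frac13$, the additive constant $2$ being absorbed in the error term. The bound \eqref{eq:Sigma} becomes $H_{\rho_p}-1\le2\Sigma_p$. Sections \ref{sec:heights} and \ref{sec:timechange} use nothing else about the algorithm, and give the result with $\frac4{3\cp}=4\ch$ in place of $\ch$.\qed

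\subsection{The Eden model}

Let $0=\tau_0<\tau_1<\cdots$ consist of $0$ and the jump times of $r\mapsto\mathsf F_r^\bullet$, and put $\T_n=\mathsf F^\bullet_{\tau_{n-1}}$ for $n\ge1$. We first recall the usual argument showing that this is a peeling process, as in \cite[Section 5.2]{CLG}. At time $\tau_{n-1}$, each edge of $\partial\T_n$ has a face already reached on its inner side and a face not yet reached on its outer side. Given $T_\infty$ and the past, the remaining crossing times of these $P_n$ edges are independent exponential variables of mean $1$. The first edge to be crossed is thus uniform and independent of the waiting time, and peeling it produces $\T_{n+1}$. So $(\T_n)$ is a peeling process and
$$\tau_n=\sum_{l=1}^n\frac{\mathbf e_l}{P_l},$$
where the $\mathbf e_l$ are independent exponential variables of mean $1$, independent of $(\T_n)$.

By the law of large numbers for the $\mathbf e_l$, the bounds \eqref{eq:sandwich} hold for $D_n=\tau_{[nt]}-\tau_{[ns]}$ with $1$ in place of $\frac13$. Moreover $\E[\tau_{\rho_p}\mid(P_l)_{l\ge0}]\le\Sigma_p$, because $P_l\ge J_l$. So $\tau_{\rho_p}/\sqrt p$ is tight, and Lemma \ref{lem:tight} holds for $\tau_n$. The proof of Proposition \ref{prop:height} then shows that $(n^{-1/3}\tau_{[nt]})_{t\ge0}$ converges to $3\ch\,I$, jointly with the perimeter and the volume. Finally $\mathsf F_r^\bullet=\T_{\sigma_r}$ with $\sigma_r=\min\{n:\tau_n>r\}$, and Section \ref{sec:timechange} applies with $3\ch$ in place of $\ch$.\qed

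\end{document}
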